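\documentclass[english]{smfart}
\usepackage[english]{babel}
\usepackage{smfthm}
\usepackage{amssymb}
\usepackage{euscript}

\newcommand{\scr}[1]{\EuScript{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\scr{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[1]{\langle #1 \rangle}

\title{Overconvergent Square Roots of Symplectic Central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter

\begin{abstract}
  Consider a finite slope $p$-adic family of symplectic automorphic
  representations of $\GL_{2n}$ that comes from a definite orthogonal
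  group.  We construct meromorphic functions on the family that
  interpolate square roots of the ratios of the central $L$-values of
  its quadratic twists.  The rank $n$ and the prime $p$ are arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a finite set of primes containing $2$.  By a \emph{class}
we mean the set $\scr{D}$ of all square-free integers that have a given
sign and a given image in $\Q_\ell^\times/\Q_\ell^{\times2}$ for each
$\ell\in S$.  Write $\chi_D$ for the character of $\Q(\sqrt D)$.  The
work of Waldspurger \cite{waldspurger} on the Shimura correspondence
has the following consequence.

\begin{theo}\label{classical}
  Let $f$ be a newform of weight $2k$ and trivial character that is
  unramified outside $S$, and let $\scr{D}$ be a class.  There are a
  constant $\Omega\neq0$ and elements $c(D)$ of the Hecke field of $f$
  such that
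  $$|D|^{k-1/2}L(f\otimes\chi_D,k)=\Omega\,c(D)^2\qquad(D\in\scr{D}).$$
\end{theo}

\noindent The $c(D)$ are Fourier coefficients of a form of weight
$k+1/2$.  Koblitz \cite{koblitz} raised the question of their $p$-adic
variation with $f$.  Ordinary families were treated by Hida \cite{hida}
and Stevens \cite{stevens}.  Ramsey interpolated the Shimura lifting on
the half-integral weight eigencurve \cite{ramseylift}, and went on to
interpolate $c(D)/c(D_0)$ by a meromorphic function on the eigencurve
\cite{ramseyroots}.

The pairing of Cassels, Tate and Flach suggests that square roots like
these should exist, and vary analytically, for symplectic motives of
any rank.  We prove this for families that come from definite
orthogonal groups.  Let $\Pi$ be a regular algebraic cuspidal
representation of $\GL_{2n}$ over $\Q$ of symplectic type, with
infinitesimal character $(\pm w_1,\dots,\pm w_n)$, $w_i>0$, and put
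$w(\Pi)=\sum w_i$.  If $n\equiv1,2\pmod4$ we assume that $\Pi$ is
square-integrable at some prime $q\ne p$.  If $n\equiv0,3\pmod4$ there
is no such assumption.  A \emph{family} is an irreducible rigid space
$X$ that carries a finite slope system of Hecke eigenvalues and has a
Zariski-dense set $\Sigma$ of non-critical classical points (see
Definition \ref{family}).  A point $x\in\Sigma$ has a representation
$\Pi_x$, unramified outside $S$, and a finite order character
$\epsilon_x$ that is trivial when $\Pi_x$ is unramified at $p$.  We
take $p\in S$.

\begin{theo}\label{introthm}
  Let $X$ be a family, let $D_0\in\scr{D}$, and suppose that
  $L(\half,\Pi_x\otimes\chi_{D_0})\neq0$ for at least one
  $x\in\Sigma$.  For each $D\in\scr{D}$ there is a meromorphic function
  $\Phi_D$ on $X$ that is regular at every such $x$ and satisfies
  $$\Phi_D(x)^2=\epsilon_x(D/D_0)\,(D/D_0)^{w(\Pi_x)}\,
  \frac{L(\half,\Pi_x\otimes\chi_D)}{L(\half,\Pi_x\otimes\chi_{D_0})}.$$
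  If $\epsilon_x=1$, then $\Phi_D(x)$ lies in the Hecke field of $\Pi_x$.
\end{theo}

Every non-critical refinement of a $\Pi$ that is unramified at $p$ lies
in a family of dimension $n$ (Proposition \ref{existence}).  The square
roots satisfy congruences that are uniform in $D$ (Proposition
\ref{kummer}), and the theorem applies to all odd symmetric powers of a
Coleman family with a Steinberg prime (Example \ref{sym}).  We do not
prove that a non-vanishing twist exists.  When $n=1$ the hypothesis at
$q$ makes our result less general than Ramsey's.

For $n>1$ the natural analogs of the $c(D)$ are Whittaker coefficients
of non-holomorphic forms on $\Mp_{2n}$ (see \cite{lapidmao}), and no
$q$-expansion principle is available for these.  We use the other role
that $c(D)$ plays for $n=1$ in \cite{kohnen} and \cite{mrvt}: it is the
scalar by which a theta lift twisted by $\chi_D$ differs from a fixed
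form.  In Section \ref{sec:theta} we twist the theta series of a
definite space of dimension $2n+1$ by a higher rank genus character.
The inner product formula of Rallis and the multiplicity one theorem of
Gan and Ichino then give the precise form of Theorem \ref{classical}
that we need.  The Fourier coefficients of these theta series are
finite sums, which extend to overconvergent forms of any weight.  Two
problems remain.  The square root might have different signs on
different members of an $L$-packet, so in Section \ref{sec:eigen} we cut
out a line bundle that sees only one member.  Also, only special test
functions at $p$ can be interpolated, and in Section \ref{sec:interp} we
show that they suffice.

Square root $p$-adic $L$-functions of other kinds have been built from
periods on unitary groups, for instance in \cite{harris},
\cite{yliu} and \cite{hsiehyamana}.  Theta lifts of Hida families on
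definite groups are constructed by Z.~Liu \cite{zliu}, and our
interpolation of the theta kernel is close in spirit to that work and
to \cite{stevens}.  For $n=2$, formulas for twisted central values as
squares also come from B\"ocherer's conjecture, proven in \cite{fm}.
We rely on Arthur's endoscopic classification through \cite{ishimoto},
\cite{shin} and \cite{gi}, so our results depend on the same
foundational work as those papers, including the twisted weighted
fundamental lemma.

\section{Theta series of half-integral weight}\label{sec:theta}

Let $(V,Q)$ be a positive definite quadratic space over $\Q$ of
dimension $2n+1$ such that $(-1)^nQ$ has trivial discriminant.  The
normalized Hasse invariant of $(-1)^nQ$ at the real place is
$(-1)^{n(n+1)/2}$.  We can therefore choose $V$ to be split at every
prime if $n\equiv0,3\pmod4$, and split at every prime except a chosen
$q\in S$ otherwise.  In the first case all conditions involving $q$ are
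to be ignored.  Let $(\,,)$ be the associated bilinear form, and for
$v=(v_1,\dots,v_n)\in V^n$ put $Q(v)=\frac12((v_a,v_b))_{a,b}$.

Put $G=\SO(V)$ and let $\nu$ be the spinor norm.  We also write
$\chi_D$ for the character $\chi_D\circ\nu$ of $G(\A)$, which is trivial
on $G(\Q)$ and on $G(\R)$.  Fix a lattice $L\subset V$ that is self-dual
outside $S$.  For $\ell\notin S$ put $K_\ell=\SO(L_\ell)$, and give
$K_\ell$ and $L_\ell$ volume $1$.  Let $K'_\ell$ be the copy of
$\Sp_{2n}(\Z_\ell)$ in $\Mp_{2n}(\Q_\ell)$.

A \emph{parameter} is an isobaric representation $\Pi$ of
$\GL_{2n}(\A)$ that is a sum of distinct cuspidal representations of
symplectic type and has infinitesimal character $(\pm w_i)$, where
$w_1>\dots>w_n>0$ lie in $\half+\Z$.  It is tempered at all places by
\cite{caraiani}.  Its \emph{weight} is given by
$\lambda_i=w_i-(n-i+\half)$, so that
$$w(\Pi)=|\lambda|+n^2/2,\qquad |\lambda|=\textstyle\sum\lambda_i.$$
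We will use three known results.

\smallskip
\noindent(A) \emph{The spectrum of $G$} (\cite{arthur},
\cite{ishimoto}, \cite{shin}).  An automorphic representation of $G$
that has the Satake parameters of $\Pi$ almost everywhere occurs with
multiplicity one, and its local components lie in the $L$-packets of
$\Pi$.  If $\Pi$ is cuspidal, every product of members of these packets
is automorphic.  An automorphic representation of $G$ whose weight
satisfies $\lambda_1>\dots>\lambda_n>0$ belongs to some parameter.  The
local packets consist of tempered representations, and on the split
group exactly one member is generic.  If $\Pi_\ell$ is a principal
series, its packet is a single irreducible unitary principal series.
If $\Pi_q$ is square-integrable, its packet on $G(\Q_q)$ is a single
discrete series.

\smallskip
\noindent(B) \emph{The spectrum of $\Mp_{2n}$} (Theorems 1.1 and 1.4
and Remark 1.3 of \cite{gi}, with \cite{ishimoto}).  Relative to an
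additive character $\psi'$, a parameter determines a near equivalence
class in the genuine discrete spectrum.  This class is
multiplicity-free, and the local components of its members are
$\psi'$-theta lifts of members of the local packets on the orthogonal
groups of dimension $2n+1$ and trivial discriminant.  Replacing
$\psi'(t)$ by $\psi'(at)$ twists the parameter by $\chi_a$.

\smallskip
\noindent(C) \emph{The inner product formula} (\cite{yamana}; see also
\cite{gqt}, \cite{gs}).  Let $\pi'$ be an automorphic representation of
$G$ with parameter $\Pi'$.  For pure tensors $\phi\in\scr{S}(V(\A)^n)$
and $f\in\pi'$ put
$$\theta_{\psi'}(\phi,f)(g)=\int_{G(\Q)\backslash G(\A)}
\sum_{v\in V^n}(\omega_{\psi'}(g)\phi)(h^{-1}v)\,f(h)\,dh.$$
This is a cusp form on $\Mp_{2n}(\A)$, since a tempered $\pi'$ has no
lift to $\Mp_{2n-2}$.  For large finite sets $S'$ of places,
$$\|\theta_{\psi'}(\phi,f)\|^2=C\,
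\frac{L^{S'}(\half,\Pi')}{\prod_{j=1}^n\zeta^{S'}(2j)}
\prod_{\ell\in S'}Z_\ell,\qquad
Z_\ell=\int_{G(\Q_\ell)}\ip{h\phi_\ell,\phi_\ell}\ip{hf_\ell,f_\ell}\,dh,$$
where $C\neq0$ depends only on the Haar measures.  The integrals
$Z_\ell$ converge absolutely and none vanishes identically.  When the
lift is nonzero it is irreducible.  By Howe duality \cite{gt} it is
then the tensor product of local lifting maps, each unique up to a
scalar.

\begin{defi}
  Let $\Pi$ be a parameter that is unramified outside $S$ and
  square-integrable at $q$.  Let $\pi(\Pi)$ be the product of the
  unique members of its packets at $\infty$ and $q$ and the generic
  members elsewhere.  We call $\Pi$ \emph{relevant} if $\pi(\Pi)$ is
  automorphic.  This is automatic if $\Pi$ is cuspidal.  Put
  $$\Lambda(\Pi,D)=|D|^{w(\Pi)}L(\half,\Pi\otimes\chi_D).$$
\end{defi}

The \emph{Hecke field} $\Q(\Pi)$ is generated by the eigenvalues on
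$\pi(\Pi)$ of the $\Q$-valued spherical Hecke operators outside $S$.
These operators are self-adjoint, so it is a totally real number field.

We begin with the genus character.

\begin{lemm}\label{genus}
  Let $\ell\notin S$.  There is a function
  $\xi_\ell:V_\ell^n\to\{0,\pm1\}$, supported on $L_\ell^n$ and periodic
  modulo $\ell L_\ell^n$, with the following properties.
  \begin{itemize}
  \item[(a)] $\xi_\ell(k^{-1}v)=\left(\frac{\nu(k)}{\ell}\right)\xi_\ell(v)$
    for $k\in K_\ell$.
  \item[(b)] If $\psi'$ is trivial on $\ell\Z_\ell$ but not on
    $\Z_\ell$, then $\omega_{\psi'}(K'_\ell)$ fixes $\xi_\ell$.
  \item[(c)] $\ip{h\xi_\ell,\xi_\ell}=0$ for $h\notin K_\ell$, and
    $\ip{\xi_\ell,\xi_\ell}=\ell^{-n(n+1)/2}\prod_{j=1}^n(1-\ell^{-2j})$.
  \end{itemize}
\end{lemm}
\begin{proof}
  Let $Y$ be the span of a tuple $v\in(L/\ell L)^n$.  The nondegenerate
  quotient of $Y^\perp$ has dimension
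  $2n+1-\dim Y-\dim(Y\cap Y^\perp)$.  Unless $Y$ is isotropic of
  dimension $n$, the space $Y^\perp$ therefore contains a nondegenerate
  plane.  Some rotation of this plane has non-square spinor norm, and it
  fixes $v$, so any function satisfying (a) vanishes at $v$.  The bases
  of isotropic $n$-planes form one orbit under $G(\F_\ell)$, with
  unipotent stabilizers of order $\ell^{n(n+1)/2}$.  Hence the functions
  on $(L/\ell L)^n$ that satisfy (a) form a line, spanned by a function
  $\xi_\ell$ with values $\pm1$ on this orbit.  Its norm is as stated,
  because $\#G(\F_\ell)=\ell^{n(2n+1)}\prod_j(1-\ell^{-2j})$.

  For $\psi'$ as in (b), the dual lattice of $L_\ell$ is $\ell L_\ell$.
  The usual generators of $K'_\ell$ thus preserve the space of
  functions on $(L/\ell L)^n$.  They commute with $K_\ell$, so $K'_\ell$
  acts on $\xi_\ell$ by a character.  The Siegel unipotent element
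  $n(b)$ multiplies by $\psi'(\tr bQ(v))$, which for integral $b$ is
  $1$ on the support of $\xi_\ell$.  The conjugates of these elements
  generate $K'_\ell$, and (b) follows.

  Now let $h\notin K_\ell$.  By the Cartan decomposition we may assume
  that $h$ is diagonal in a split basis of $L_\ell$, with $he=\ell^me$
  and $he'=\ell^{-m}e'$ for a hyperbolic pair $e,e'$ in this basis and
  some $m>0$.  We must integrate $\xi_\ell(h^{-1}v)\xi_\ell(v)$ over
  $(L_\ell\cap hL_\ell)^n$.  On this set the $e$-coordinates of $v$ and
  the $e'$-coordinates of $h^{-1}v$ are divisible by $\ell$.  Multiply
  the $e'$-coordinates of $v$ by a non-square unit $u$.  Modulo $\ell$
  this does not change $h^{-1}v$, and it changes $v$ by the rotation
  $e\mapsto u^{-1}e$, $e'\mapsto ue'$, of spinor norm $u$.  The
  integrand changes sign, so the integral is zero.
\end{proof}

Let $H_\lambda$ be the $\Q$-space of pluriharmonic polynomials $P$ on
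$V^n$ with $P(vb)=\prod b_{ii}^{\lambda_i}P(v)$ for all upper
triangular $b\in\GL_n$.  By \cite{kv} it is the absolutely irreducible
representation of $G$ of highest weight $\lambda$.  Let $A_\lambda$ be
the space of smooth functions $F:G(\A_f)\to H_\lambda^*$ with
$F(gh)=gF(h)$ for $g\in G(\Q)$.  Each $P\in H_\lambda$ turns $F$ into
the automorphic form $F_P(h)=F(h_f)(h_\infty P)$.  In this way
$A_\lambda\otimes\C$ is the sum of the finite parts of the automorphic
representations $\pi$ of weight $\lambda$.  Let $e_\pi$ be the projection
onto the $\pi$-isotypic part.

Fix a class $\scr{D}$ and an element $d\in\scr{D}$.  For each
$D\in\scr{D}$ choose $t_D\in\prod_{\ell\in S}\Z_\ell^\times$ with
$t_D^2=D/d$.  These choices, and the signs of the $\xi_\ell$, are made
once and for all.  Put $\Q_S=\prod_{\ell\in S}\Q_\ell$.  For
$\phi\in\scr{S}(V(\Q_S)^n)$ define a Schwartz function on $V(\A_f)^n$ by
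$$\phi_D=\phi(t_D^{-1}\,\cdot\,)\otimes
\bigotimes_{\ell\notin S,\ \ell\mid D}\xi_\ell\otimes
\bigotimes_{\ell\notin S,\ \ell\nmid D}\mathbf{1}_{L_\ell^n}.$$
For a rational symmetric $n\times n$ matrix $\beta$ put
\begin{equation}\label{kernel}
  \Theta_{D,\beta,\phi}(h)=\chi_D(h)
  \sum_{v\in V^n,\ Q(v)=|D|\beta}\phi_D(h^{-1}v)\,\mathrm{ev}_v,
\end{equation}
where $\mathrm{ev}_v\in H_\lambda^*$ is evaluation at $v$.  The sum is
finite.  It defines an element of $A_\lambda\otimes\C$, which is fixed
by $K_\ell$ for all $\ell\notin S$ by Lemma \ref{genus}(a).  From now on
$G(\Q_S)$ acts on $\scr{S}(V(\Q_S)^n)$ by
$(h\phi)(v)=\chi_d(h)\phi(h^{-1}v)$, so that
$\phi\mapsto\Theta_{D,\beta,\phi}$ is equivariant.

Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(t)=e^{2\pi it}$,
and put $\psi_D(t)=\psi(t/|D|)$.  We let $\Mp_{2n}(\Q_S)$ act on
$\scr{S}(V(\Q_S)^n)$ through $\omega_{\psi_d}$.

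\begin{theo}\label{wald}
  Let $\Pi$ be relevant, put $\pi=\pi(\Pi)$, and let $D_0\in\scr{D}$.
  \begin{itemize}
  \item[(a)] If $\Lambda(\Pi,D_0)=0$, then $e_\pi\Theta_{D_0,\beta,\phi}=0$
    for all $\beta$ and $\phi$.
  \item[(b)] Suppose that $\Lambda(\Pi,D_0)\neq0$.  For $\ell\in S$
    there are irreducible representations $\sigma_\ell$ of
    $\Mp_{2n}(\Q_\ell)$ and equivariant surjections
    $\vartheta_\ell:\scr{S}(V_\ell^n)\to\sigma_\ell\otimes\pi_\ell$, and
    there are linear forms $a_\beta$ on $\bigotimes_{\ell\in S}\sigma_\ell$
    whose kernels have zero intersection, such that
    $$e_\pi\Theta_{D_0,\beta,\phi}=
    (a_\beta\otimes1)\Big(\bigotimes_{\ell\in S}\vartheta_\ell\Big)(\phi).$$
  \item[(c)] In the case (b), for each $D\in\scr{D}$ there is a unique
    $r_\Pi(D,D_0)\in\Q(\Pi)$ with
    $$e_\pi\Theta_{D,\beta,\phi}=r_\Pi(D,D_0)\,e_\pi\Theta_{D_0,\beta,\phi}$$
    for all $\beta$ and $\phi$.  Its square is
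    $\Lambda(\Pi,D)/\Lambda(\Pi,D_0)$, and its denominator is bounded
    independently of $D$.
  \end{itemize}
\end{theo}
\begin{proof}
  Fix $P\neq0$ in $H_\lambda$.  Let $f$ range over the vectors of $\pi$
  that are spherical outside $S$ and have a fixed archimedean
  component, chosen to pair nontrivially with $P$.  Put
  $$\theta_D(\phi,f)=\theta_{\psi_D}\big(P(v)e^{-2\pi\tr Q(v)/|D|}
  \otimes\phi_D,\ f\chi_D\big).$$
  For a real symmetric matrix $b$, the definitions give
  \begin{equation}\label{fourier}
    \theta_D(\phi,f)(n(b))=\sum_\beta e^{2\pi i\tr\beta(b+i)}
    \int_{G(\Q)\backslash G(\A)}(\Theta_{D,\beta,\phi})_P(h)f(h)\,dh.
  \end{equation}
  Since $\pi$ is self-dual, these integrals determine, and are
  determined by, the projections $e_\pi\Theta_{D,\beta,\phi}$.

  We first compute the norm of $\theta_D(\phi,f)$.  At $\ell\in S$ the
  representation $\pi_\ell\otimes\chi_D$ does not depend on $D$, and
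  dilation by the unit $t_{D,\ell}$ is an isometry from
  $\omega_{\psi_d}$ to $\omega_{\psi_D}$.  So $Z_\ell$ does not depend
  on $D$.  At the real place put $t=\sqrt{D/d}$.  The test function for
  $D$ is $t^{|\lambda|}$ times the dilate by $t$ of the one for $d$, and
  this dilation multiplies inner products by $t^{n(2n+1)}$.  So
  $Z_\infty$ is a constant times $|D|^{|\lambda|+n(2n+1)/2}$, and the
  constant is nonzero by Schur orthogonality.  If $\ell\notin S$ divides
  $D$, then $L(s,\Pi_\ell\otimes\chi_D)=1$, and Lemma \ref{genus} shows
  that $Z_\ell=\ell^{-n(n+1)/2}\prod_j\zeta_\ell(2j)^{-1}$.  Since
  $n(2n+1)/2-n(n+1)/2=n^2/2$, the formula (C) becomes
  \begin{equation}\label{norm}
    \|\theta_D(\phi,f)\|^2=C(\phi,f)\,\Lambda(\Pi,D),
  \end{equation}
  where $C(\phi,f)$ is independent of $D$ and is not always zero.  This
  proves (a).

  Suppose that $\Lambda(\Pi,D)\neq0$, and let $\sigma_D$ be the
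  $\psi_D$-lift of $\pi\otimes\chi_D$.  Relative to $\psi$ its parameter
  is $\Pi\otimes\chi_D\chi_{(-1)^n|D|}$.  This is independent of $D$ and
  unramified outside $S$.  The packets outside $S$ are singletons, so by
  (B) the components of $\sigma_D$ there are independent of $D$.  The
  same is true at $S$ and $\infty$, by dilation.  By multiplicity one,
  all of the nonzero $\sigma_D$ are one space $\sigma$ of automorphic
  forms.  Factor $\theta_D$ into local lifting maps.  At $S$ and
  $\infty$ these may be chosen to correspond under dilation.  Outside
  $S$ they carry our test vectors into the line $\sigma_\ell^{K'_\ell}$,
  by Lemma \ref{genus}(b).  Thus, when $\Lambda(\Pi,D_0)\ne0$,
  \begin{equation}\label{proportional}
    \theta_D(\phi,f)=r\,\theta_{D_0}(\phi,f)
  \end{equation}
  for a scalar $r$ independent of $\phi$ and $f$.  If $\Lambda(\Pi,D)=0$
  this holds with $r=0$.

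  The factorization and (\ref{fourier}) give the formula in (b), with
  $a_\beta$ the $\beta$-th Fourier coefficient.  Suppose that a finite
  sum $\theta$ of forms $\theta_{D_0}(\phi,f)$ has all of these
  coefficients zero.  Let $R$ be the span of the polynomials $P(vu)$,
  $u\in\GL_n(\C)$.  It is irreducible under $\GL_n$, and its product
  with the Gaussian is stable under a maximal compact subgroup of
  $\Mp_{2n}(\R)$ \cite{kv}.  If $u$ lies in a small congruence subgroup
  of $\mathrm{SL}_n(\Z)$, then $v\mapsto vu$ fixes the finite Schwartz
  functions involved, so replacing $P(v)$ by $P(vu)$ only permutes the
  coefficients.  By Zariski density these polynomials span $R$.  The
  coefficients therefore vanish with $P$ replaced by any element of
  $R$.  By the Iwasawa decomposition $\theta$ vanishes on
  $\Mp_{2n}(\R)$, and by strong approximation $\theta=0$.  This proves
  (b).

  By (\ref{fourier}) and (\ref{proportional}) we have
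  $e_\pi\Theta_{D,\beta,\phi}=r\,e_\pi\Theta_{D_0,\beta,\phi}$, and by (b)
  this determines $r$.  An automorphism of $\C$ that fixes $\Q(\Pi)$
  carries $\pi_f$ to a constituent of $A_\lambda\otimes\C$ that has the
  same Satake parameters and is generic at the same primes.  By (A) this
  constituent is $\pi_f$, so the automorphism commutes with $e_\pi$.  It
  also fixes (\ref{kernel}) when $\phi$ is $\Q$-valued.  Hence
  $r\in\Q(\Pi)$.  In particular $r$ is real, and (\ref{norm}) gives its
  square.  Finally, fix $\beta$ and a $\Z$-valued $\phi$ with
  $e_\pi\Theta_{D_0,\beta,\phi}\neq0$.  The forms $\Theta_{D,\beta,\phi}$
  have a common level, and their values at a given $h$ are integral
  combinations of the $\mathrm{ev}_v$ with $v$ in a fixed lattice.  They
  thus lie in a finitely generated subgroup of $A_\lambda$, which bounds
  the denominator of $r$.
\end{proof}

\section{The eigenvarieties}\label{sec:eigen}

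Fix a prime $p\in S$ different from $q$, and an isomorphism
$\C\cong\overline{\Q}_p$.  Rigid spaces are taken over a finite
extension of $\Q_p$, which we enlarge when convenient.  Let
$e_1,\dots,e_n$ be a basis of a maximal isotropic subspace
$E\subset V_p$.  Let $B=TN$ be the Borel subgroup of $G(\Q_p)$ that fixes
the resulting flag, where $te_i=t_ie_i$ for $t\in T$.  Put
$T_0=(\Z_p^\times)^n$, and let $N_0$ be the group of integral points of
$N$ in a split model.  We embed $\Z_p^\times$ diagonally in $T_0$.  Let
$\scr{W}$ be the rigid space of continuous characters of $T_0$.

Fix a square-integrable symplectic representation of $\GL_{2n}(\Q_q)$.
All relevant parameters will have this component at $q$ from now on,
and $\pi_q$ denotes the corresponding representation of $G(\Q_q)$.  For
$\ell\in S\setminus\{p\}$ choose a compact open subgroup $K_\ell$ such
that the representations generated by their $K_\ell$-fixed vectors form
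a direct factor of the category of smooth representations, equivalent
to the category of modules over the Hecke algebra $\scr{H}_\ell$ of level
$K_\ell$.  There are arbitrarily small such subgroups, and $\scr{H}_\ell$
is Noetherian \cite{bernstein}.  We take $K_q$ so small that $\scr{H}_q$
contains a pseudo-coefficient of $\pi_q$ \cite{kazhdan}.  Put
$K^p=\prod_{\ell\neq p}K_\ell$ and
$\scr{H}=\bigotimes_{\ell\in S\setminus\{p\}}\scr{H}_\ell$.

We recall what we need from \cite{loeffler} and \cite{buzzard}.  Let
$Y\subseteq\scr{W}$ be an affinoid or a point, with universal character
$\kappa$.  Let $M_Y$ be the module of functions
$$F:G(\Q)\backslash G(\A_f)/K^p\longrightarrow\OO(Y)$$
that are locally analytic at $p$ and satisfy $F(hut)=\kappa(t)F(h)$ for
$u\in N_0$ and $t\in T_0$.  It is the union of linked Banach modules with
property (\emph{Pr}), indexed by the radius of analyticity.  It carries
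commuting actions of $\scr{H}$ and of the commutative algebra $\mathbf{T}$
generated by the spherical Hecke operators outside $S$ and the operators
$$U_tF(h)=\sum_{u\in N_0/tN_0t^{-1}}F(hut),$$
where $t$ is the value at $p$ of a dominant cocharacter.  Fix a strictly
dominant cocharacter and call the resulting operator $U_p$.  It is
compact.  Its Fredholm determinant cuts out the spectral variety
$Z\subset\scr{W}\times\A^1$, and the finite slope summands of the $M_Y$
glue to a coherent sheaf $\scr{M}$ on $Z$.  The projectors onto these
summands commute with base change and with change of radius.  Hence a
compatible system of elements of the $M_Y$ defines a global section of
$\scr{M}$.

For $v\in V_p^n$ put
$$\Delta_i(v)=\det((v_a,e_b))_{1\le a,b\le i},\qquad
P_\lambda=\prod_{i=1}^n\Delta_i^{\lambda_i-\lambda_{i+1}}
\qquad(\lambda_{n+1}=0).$$
Then $P_\lambda$ is a highest weight vector of $H_\lambda\otimes\Q_p$.
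Suppose that $\kappa=\lambda\epsilon$, with $\lambda$ dominant and
$\epsilon$ of finite order.  The map
$F\mapsto\big(h\mapsto F(h)(h_pP_\lambda)\big)$ embeds in $M_\kappa$ the
elements of $A_\lambda\otimes\C$ that are fixed by $K^pN_0$ and transform
under $T_0$ by $\epsilon$.  We call these forms \emph{classical}.  A
character $\gamma$ of $\mathbf{T}$ with $\gamma(U_p)\neq0$ is
\emph{non-critical} in weight $\kappa$ if its generalized eigenspace in
$M_\kappa$ consists of classical forms.  By the control theorem of
\cite{loeffler}, this holds whenever $\lambda$ is far enough from the
walls in terms of the valuation of $\gamma(U_p)$.

\begin{defi}\label{family}
  A \emph{family} is a reduced, geometrically irreducible rigid space
  $X$ with a map $\kappa:X\to\scr{W}$, a homomorphism
  $\gamma:\mathbf{T}\to\OO(X)$ such that $\gamma(U_p)$ is a unit, and a
  Zariski-dense set $\Sigma\subseteq X(\overline{\Q}_p)$, such that for
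  each $x\in\Sigma$
  \begin{itemize}
  \item $\kappa_x=\lambda_x\epsilon_x$ as above, and $\gamma_x$ is
    non-critical in this weight, and
  \item $\gamma_x$ occurs on a classical form in $\pi(\Pi_x)$, where
    $\Pi_x$ is a relevant parameter whose component at $p$ is a
    principal series.
  \end{itemize}
\end{defi}

Let $X$ be a family.  The Fredholm determinant of $U_p$ vanishes at
$(\kappa_x,\gamma_x(U_p)^{-1})$ for $x\in\Sigma$, and hence for all $x$.
This gives a map $X\to Z$.  Let $\scr{M}_X$ be the largest quotient of
the pullback of $\scr{M}$ on which $\mathbf{T}$ acts by $\gamma$.  It is a
coherent sheaf with an action of $\scr{H}$.  Its fiber at $x$ is the
largest quotient of $M_{\kappa_x}$ on which $\mathbf{T}$ acts by
$\gamma_x$.

The fiber at $x\in\Sigma$ may involve several members of the packet of
$\Pi_x$.  We now remove all but one.  For $\ell\in S\setminus\{p,q\}$ let
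$J_\ell$ be the space of $K_\ell$-fixed vectors in the compactly induced
Gelfand--Graev representation, and let $J_q=\pi_q^{K_q}$.  We regard
these as right modules by means of $h\mapsto h^{-1}$.  The module
$J_\ell$ is finitely generated by \cite{bh}, and so it is finitely
presented.  For a representation $\rho$ generated by its $K_\ell$-fixed
vectors, $J_\ell\otimes_{\scr{H}_\ell}\rho^{K_\ell}$ is the space of
Whittaker coinvariants of $\rho$.  This functor is exact, so $J_\ell$ is
projective for $\ell\neq q$.  For irreducible $\rho$ the tensor product
is a line if $\rho$ is generic, and is zero otherwise.  Likewise
$J_q\otimes_{\scr{H}_q}\rho^{K_q}$ is a line if $\rho\cong\pi_q$, and is
zero for other irreducible $\rho$.  A finite presentation of
$J=\bigotimes J_\ell$ is defined over a finite extension of $\Q_p$, so we
may form the coherent sheaf
$$\scr{L}=J\otimes_{\scr{H}}\scr{M}_X.$$

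\begin{lemm}\label{line}
  Let $x\in\Sigma$ and $\pi=\pi(\Pi_x)$.  The fiber $\scr{L}(x)$ is the
  line
  $$\Big(\bigotimes_{\ell\in S\setminus\{p\}}
  J_\ell\otimes_{\scr{H}_\ell}\pi_\ell^{K_\ell}\Big)\otimes\delta,$$
  where $\delta$ is a one-dimensional quotient of the Jacquet module
  $(\pi_p)_N$.  For $j\in J$ and a classical form $F$, the image of
  $j\otimes F$ in this line is the natural image of $j\otimes e_\pi F$.
\end{lemm}
\begin{proof}
  By non-criticality we may compute $\scr{M}_X(x)$ using classical
  forms.  By (A), the automorphic representations that contribute lie in
  the packet of $\Pi_x$ and occur once each.  They agree with $\pi$ at
  $p$, at $q$ and outside $S$.  Tensoring with $J$ kills those that fail
  to be generic at one of the remaining primes, and so leaves only
  $\pi$.  Inverting the $U_t$ on $\pi_p^{N_0}$ gives $(\pi_p)_N$.  The
  factor at $p$ is thus the largest quotient of $(\pi_p)_N$ on which $T$
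  acts by the character $\delta$ determined by $\epsilon_x$ and
  $\gamma_x$.  Its dual is the space of maps from $\pi_p$ to the
  unnormalized induction of $\delta$.  This space is nonzero because
  $\gamma_x$ occurs in $\pi$.  The induced representation is then the
  irreducible principal series $\pi_p$, so the space is a line.
\end{proof}

\section{Some density results}

We first show that families of full dimension exist.

\begin{prop}\label{existence}
  Let $\Pi$ be relevant of weight $\lambda$ and unramified at $p$.  Let
  $\gamma$ be a non-critical character of $\mathbf{T}$ that occurs on a
  classical form of weight $\lambda$ in $\pi(\Pi)$.  Then
  $(\lambda,\gamma)$ is a point of $\Sigma$ for a family of dimension
  $n$.
\end{prop}
\begin{proof}
  For a small polydisc $Y\subseteq\scr{W}$ about $\lambda$, there is a
  finite projective summand $M$ of $M_Y$, stable under $\mathbf{T}$ and
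  $\scr{H}$, whose fiber at $\lambda$ is the generalized eigenspace of
  $\gamma$.  Let $M'$ be the result of tensoring $M$ with the $J_\ell$ for
  $\ell\neq p,q$.  As these are projective, $M'$ is finite projective
  over $\OO(Y)$.  Let $\varphi\in\scr{H}_q$ be a pseudo-coefficient of
  $\pi_q$, or $\varphi=1$ if there is no $q$.  By (A), the fiber of $M'$
  at $\lambda$ is a nonzero sum of copies of $\pi_q^{K_q}$.  Hence
  $\tr(\varphi\mid M')\in\OO(Y)$ is nonzero.  The dominant weights
  $\lambda'\in Y$ at which this trace is nonzero, and which lie beyond
  any given distance from the walls, are Zariski-dense in $Y$.

  The eigenvalues of each $U_t$ on $M$ have bounded valuation.  If the
  distance is large, all characters of $\mathbf{T}$ in the fiber at
  $\lambda'$ are therefore non-critical.  Some automorphic
  representation $\pi'$ contributes to the fiber of $M'$ and has
  $\tr\pi'_q(\varphi)\neq0$.  By (A) it has a parameter $\Pi'$.  In
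  particular $\pi'_q$ is tempered, and so $\pi'_q\cong\pi_q$.  It is
  generic at the primes of $S\setminus\{p,q\}$.  At $p$ it is a
  constituent of an unramified principal series whose Satake parameters
  $\alpha_i^{\pm1}$ have valuations $\pm\lambda'_i+O(1)$.  Far from the
  walls, none of $\alpha_i^2$ and $\alpha_i\alpha_j^{\pm1}$ ($i\ne j$)
  equals $1$ or $p^{\pm1}$, so this principal series is irreducible.
  Thus $\pi'=\pi(\Pi')$, and we have found a point over $\lambda'$ that
  satisfies the conditions of Definition \ref{family}.

  The image of $\mathbf{T}\otimes\OO(Y)$ in $\mathrm{End}(M')$ defines an
  affinoid with finitely many geometric components.  Each is finite over
  $Y$ and surjects onto it, and so passes through $(\lambda,\gamma)$.
  The points just found have Zariski-dense image in $Y$.  They are
  therefore Zariski-dense in one of these components.
\end{proof}

Now let $X$ be any family.  The support of $\scr{L}$ is an analytic set
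containing $\Sigma$, so it is all of $X$.  Let $X^\circ$ be the
Zariski-open set where the fiber of $\scr{L}$ is a line.  It contains
$\Sigma$, and $\scr{L}$ is invertible on it because $X$ is reduced.

\begin{lemm}\label{dense}
  A global section $s$ of $\scr{L}^{\otimes2}$ that vanishes in the fiber
  at each point of $\Sigma$ is zero on $X^\circ$.
\end{lemm}
\begin{proof}
  The support of $\scr{L}^{\otimes2}/\OO_Xs$ is an analytic set containing
  $\Sigma$, so it is $X$.  Thus $s$ vanishes at every point of the
  reduced space $X^\circ$.
\end{proof}

\section{Interpolation of the square roots}\label{sec:interp}

The polynomial $P_\lambda$ varies analytically with $\lambda$ on the open
set
$$\scr{U}=\{v\in V_p^n : \Delta_i(v)\in\Z_p^\times\mbox{ for }1\le i\le n\}.$$
Indeed, on $\scr{U}$ we have $P_\lambda=\lambda\circ\tau$, where
$$\tau=(\Delta_1,\Delta_2/\Delta_1,\dots,\Delta_n/\Delta_{n-1}):
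\scr{U}\longrightarrow T_0.$$
The set $\scr{U}$ is stable under $N$, $T_0$ and dilation by
$z\in\Z_p^\times$, and
\begin{equation}\label{tau}
  \tau((ut)^{-1}v)=t\,\tau(v),\qquad\tau(zv)=z\,\tau(v)
  \qquad(u\in N,\ t\in T_0).
\end{equation}
The next lemma shows that nothing of finite slope is lost by using only
test functions supported on $\scr{U}$.

\begin{lemm}\label{local}
  Let $\mu:\scr{S}(V_p^n)\to\sigma$ be a nonzero map of representations of
  $\Mp_{2n}(\Q_p)$.  Suppose that $\mu(ut\phi)=\delta(t)\mu(\phi)$ for
  $u\in N$ and $t\in T$, where $|\delta(t)|=\prod|t_i|_p^{s_i}$ with all
  $s_i\in\half+\Z$.  Then $\mu$ is nonzero on $\scr{S}(\scr{U})$.
\end{lemm}
\begin{proof}
  Suppose that $\mu$ kills $\scr{S}(\scr{U})$.  The Siegel Levi subgroup of
  $\Mp_{2n}(\Q_p)$ acts, up to scalars, by the substitutions
  $v\mapsto vb$ with $b\in\GL_n(\Q_p)$.  The translates of $\scr{U}$ under
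  these cover the set $\{\Delta_n\neq0\}$.  So $\mu$ kills every function
  supported there.

  Pass to the mixed model by taking the Fourier transform in the
  $E$-components of $v$.  Let $W$ be the symplectic space of dimension
  $2n$.  The mixed model consists of Schwartz functions of
  $y\in\Hom(E,W)$ with values in the Weil representation $\omega_0$ for
  the line $E^\perp/E$.  An element $g\in\Mp_{2n}(\Q_p)$ and an element
  $m\in\GL(E)\subset G(\Q_p)$ act by
  $$(g\phi)(y)=\omega_0(g)\phi(g^{-1}y),\qquad
  (m\phi)(y)=\chi_d(m)|\det m|_p^n\,\phi(ym).$$
  The condition $\Delta_n\neq0$ says that $y$ is injective with image
  transverse to a certain Lagrangian.  Every $n$-dimensional subspace of
  $W$ has a Lagrangian complement.  (Splitting off its radical reduces
  us to a symplectic subspace of half the dimension, and then the graph
  of an anti-isometry from its orthogonal complement will do.)  By
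  equivariance, $\mu$ kills all functions supported on injective maps.

  Thus $\mu$ gives a nonzero distribution on the set of non-injective
  $y$, which transforms under the Borel subgroup of $\GL(E)$ by
  $\delta\chi_d|\det|_p^{-n}$.  By Theorems 6.9 and 6.15 of \cite{bz},
  some orbit carries such a distribution.  On the stabilizer of a point
  $y$ of that orbit, the character must then be a quotient of modulus
  characters, and so take values in $p^\Z$.  However, the kernel of $y$
  contains a vector $e_i+\sum_{j<i}c_je_j$.  Let $m$ multiply this vector
  by $p$ and fix $e_j$ for $j\neq i$.  Then $m$ is upper triangular,
  $ym=y$, and $|\delta(m)|=p^{-s_i}\notin p^\Z$.  This is a
  contradiction.
\end{proof}

Let $\phi\in\scr{S}(V(\Q_S)^n)$ be $\Z$-valued, supported on $\scr{U}$ at
$p$, and fixed by $N_0T_0$ and by the $K_\ell$ for
$\ell\in S\setminus\{p\}$.  With $\kappa$ the universal character, put
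\begin{equation}\label{bigkernel}
  \mathbf{\Theta}_{D,\beta,\phi}(h)=\chi_D(h)
  \sum_{v\in V^n,\ Q(v)=|D|\beta}\phi_D(h^{-1}v)\,\kappa(\tau(h_p^{-1}v)).
\end{equation}
Locally in $h$ this is a fixed finite sum of locally analytic
functions.  It is left invariant under $G(\Q)$.  By (\ref{tau}) it lies
in $M_Y$ for every affinoid $Y\subseteq\scr{W}$, and so it defines a
section of $\scr{M}$.  By (\ref{tau}) again, its specialization at a
weight $\lambda\epsilon$ is the classical form
\begin{equation}\label{specialize}
  \epsilon(t_{D,p})\,\Theta_{D,\beta,\phi'},\qquad
  \phi'=\phi\cdot(\epsilon\circ\tau).
\end{equation}
Note that $\phi'$ does not depend on $D$.

Let $X$ be a family.  Let $I$ be the set of triples $i=(j,\beta,\phi)$,
where $\phi$ is as above and $j$ is one of the generators in our
presentation of $J$.  Define
$$s_{D,i}=j\otimes\mathbf{\Theta}_{D,\beta,\phi}\in H^0(X,\scr{L}).$$

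\begin{prop}\label{sections}
  Let $x\in\Sigma$ and $D_0\in\scr{D}$.  Then $\Lambda(\Pi_x,D_0)\neq0$ if
  and only if $s_{D_0,i}(x)\neq0$ for some $i\in I$.  In that case, for
  all $D\in\scr{D}$ and $i\in I$,
  $$s_{D,i}(x)=\epsilon_x(t_{D,p}/t_{D_0,p})\,r_{\Pi_x}(D,D_0)\,s_{D_0,i}(x).$$
\end{prop}
\begin{proof}
  By Lemma \ref{line}, $s_{D,i}(x)$ is the image of the projection of
  (\ref{specialize}) to $\pi=\pi(\Pi_x)$ under a linear map that is
  independent of $D$.  Parts (a) and (c) of Theorem \ref{wald} now give
  everything except the existence of a nonzero $s_{D_0,i}(x)$ when
  $\Lambda(\Pi_x,D_0)\neq0$.

  For this we use part (b).  For $\ell\in S\setminus\{p\}$ the map
  $\vartheta_\ell$ is surjective.  So there are a $K_\ell$-fixed
  $\phi'_\ell$ and a $j_\ell\in J_\ell$ such that
  $j_\ell\otimes\vartheta_\ell(\phi'_\ell)$ is nonzero in
  $\sigma_\ell\otimes(J_\ell\otimes_{\scr{H}_\ell}\pi_\ell^{K_\ell})\cong\sigma_\ell$.
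  At $p$, let $\mu$ be the composite of $\vartheta_p$ with
  $\pi_p\to\delta$.  Since $\pi_p$ is a unitary principal series,
  $|\delta(t)|=\prod|t_i|_p^{n-i+1/2}$.  Lemma \ref{local} gives
  $\phi'_p\in\scr{S}(\scr{U})$ with $\mu(\phi'_p)\neq0$.  After averaging, we
  may assume that $\phi'_p$ is fixed by $N_0$ and transforms under $T_0$
  by $\delta|_{T_0}=\epsilon_x$.

  The product of these vectors is a nonzero element of
  $\bigotimes_{\ell\in S}\sigma_\ell$, so some $a_\beta$ is nonzero on it.
  This says that $j\otimes\Theta_{D_0,\beta,\phi'}$ is nonzero in
  $\scr{L}(x)$, where $j=\bigotimes j_\ell$ and
  $\phi'=\bigotimes\phi'_\ell$.  The function
  $\phi=\phi'\cdot(\epsilon_x\circ\tau)^{-1}$ has the required support and
  invariance.  By linearity and $\scr{H}$-equivariance we may replace $j$
  by one of the generators and $\phi$ by a $\Z$-valued function.
\end{proof}

We can now prove the main result.  Together with Theorem \ref{wald}(c)
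it implies Theorem \ref{introthm}.

\begin{theo}\label{main}
  Let $X$ be a family, let $D_0\in\scr{D}$, and let $\Sigma_0$ be the set
  of $x\in\Sigma$ with $L(\half,\Pi_x\otimes\chi_{D_0})\neq0$.  Suppose
  that $\Sigma_0$ is nonempty.  Then $\Sigma\setminus\Sigma_0$ lies in a
  nowhere dense analytic subset of $X$.  For each $D\in\scr{D}$ there is a
  unique meromorphic function $\Phi_D$ on $X$ that is regular at every
  $x\in\Sigma_0$ and satisfies
  $$\Phi_D(x)=\epsilon_x(t_{D,p}/t_{D_0,p})\,r_{\Pi_x}(D,D_0).$$
\end{theo}
\begin{proof}
  Choose $x_0\in\Sigma_0$ and $i_0\in I$ with $s_{D_0,i_0}(x_0)\neq0$.  The
  support of $\scr{L}/\OO_Xs_{D_0,i_0}$ is an analytic set that misses
  $x_0$.  It is nowhere dense because $X$ is irreducible, and it contains
  $\Sigma\setminus\Sigma_0$ by Proposition \ref{sections}.  In particular
  $\Sigma_0$ is Zariski-dense, which gives uniqueness.

  Away from this support $s_{D_0,i_0}$ is a basis of $\scr{L}$.  As $X$ is
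  reduced, the map $\OO_X\to\scr{L}$ given by $s_{D_0,i_0}$ is injective,
  and its cokernel is locally killed by a non-zero-divisor.  Hence
  $$\Phi_D=s_{D,i_0}/s_{D_0,i_0}$$
  is a meromorphic function on $X$.  For any $i\in I$ the section
  $$s_{D,i}\otimes s_{D_0,i_0}-s_{D_0,i}\otimes s_{D,i_0}$$
  vanishes at each point of $\Sigma$.  Indeed, by Proposition
  \ref{sections} its two terms are equal on $\Sigma_0$ and are both zero
  on $\Sigma\setminus\Sigma_0$.  By Lemma \ref{dense} it is zero on
  $X^\circ$.  Thus $s_{D,i}=\Phi_Ds_{D_0,i}$ on $X^\circ$ for every $i$.

  Given $x\in\Sigma_0$, choose $i$ with $s_{D_0,i}(x)\neq0$.  Then
  $s_{D_0,i}$ is a basis of $\scr{L}$ near $x$.  So $\Phi_D$ is regular at
  $x$, and Proposition \ref{sections} gives its value.
\end{proof}

\section{Properties of $\Phi_D$}

Keep the notation of Theorem \ref{main}.  Although the conductor of
$\chi_D$ grows with $D$, the level of (\ref{bigkernel}) does not.  This
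gives congruences that hold for all twists at once.

\begin{prop}\label{kummer}
  Each $x_0\in\Sigma_0$ has an affinoid neighborhood on which all of the
  $\Phi_D$ are regular and are bounded by a single constant.
  Consequently, for each $m$ there is a neighborhood of $x_0$ in which
  $$|\Phi_D(x)-\Phi_D(x_0)|\le p^{-m}\qquad\mbox{for all }D\in\scr{D}.$$
\end{prop}
\begin{proof}
  Choose $i=(j,\beta,\phi)$ and an affinoid neighborhood $X'$ of $x_0$ on
  which $s_{D_0,i}$ is a basis of $\scr{L}$.  We may assume that $X'$ maps
  into the part of $Z$ belonging to one finite slope summand of some
  $M_Y$.  The dilates of $\phi$ by units are fixed by a common open
  subgroup and are supported at $p$ in a common compact subset of
  $\scr{U}$.  For $v$ in this compact set, the functions
  $h\mapsto\kappa(\tau(h^{-1}v))$ are analytic and uniformly bounded on a
  fixed neighborhood of $1$.  Since $\phi_D$ is $\Z$-valued, the forms
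  $\mathbf{\Theta}_{D,\beta,\phi}$ lie in a bounded subset of one of the
  Banach modules that make up $M_Y$.  The map from this module to
  $\scr{L}(X')\cong\OO(X')$ is continuous and sends
  $\mathbf{\Theta}_{D,\beta,\phi}$ to $\Phi_D$.  The last assertion holds
  because a bounded set of functions on an affinoid is equicontinuous.
\end{proof}

Square roots also restrict the zeros of central $p$-adic $L$-functions,
however these are constructed.

\begin{coro}
  Suppose that $L_D,L_{D_0}\in\OO(X)$ and that for each $x\in\Sigma$ there
  is a constant $C_x$ with
  $$L_D(x)=C_x\,\epsilon_x(D/D_0)\Lambda(\Pi_x,D),\qquad
  L_{D_0}(x)=C_x\,\Lambda(\Pi_x,D_0).$$
  Then $L_D=\Phi_D^2L_{D_0}$.  In particular, if $x\in\Sigma_0$ and
  $L(\half,\Pi_x\otimes\chi_D)=0$, then $L_D$ lies in the square of the
  maximal ideal at $x$.
\end{coro}
\begin{proof}
  The identity holds on the Zariski-dense set $\Sigma_0$.  At a point $x$
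  as in the statement, $\Phi_D$ is regular and vanishes.
\end{proof}

\begin{exem}\label{sym}
  Let $f$ be a newform of weight $2k$ and trivial character whose level
  is exactly divisible by a prime $q$.  By Newton and Thorne \cite{nt},
  $\Pi=\Sym^{2n-1}f$ is cuspidal.  It is symplectic, it is a twist of the
  Steinberg representation at $q$, and
  $$\lambda_i=(2n+1-2i)(k-1),\qquad w(\Pi)=n^2(k-\half).$$
  So $\Pi$ is relevant for every $n$.  For an elliptic curve $A$ over
  $\Q$ with a prime of multiplicative reduction, Theorem \ref{wald} gives
  $$|D|^{n^2/2}L(\Sym^{2n-1}A\otimes\chi_D,n)=\Omega\,c(D)^2,\qquad
  c(D)\in\Z,$$
  where $\Omega$ depends only on $A$, $n$ and the class of $D$.  Such
  squares were observed numerically for $n=2$ in \cite{bst}.

  Now let $p$ be prime to the level, and let $f_k$ be a Coleman family of
  such forms over a disc $X$ in the variable $k$, with $U_p$-eigenvalue
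  $a_p(k)$.  The weight $\lambda$ is analytic in $k$.  So are the Hecke
  eigenvalues of $\Sym^{2n-1}f_k$ outside $S$, which are polynomials in
  $\ell^{1-k}a_\ell(k)$.  The refinement of $f_k$ gives the eigenvalues
  $$\gamma(U_t)=a_p(k)^{\sum_i(2n+1-2i)\,\mathrm{ord}_p(t_i)}.$$
  Their valuations are constant, so $\gamma$ is non-critical for large
  $k$.  At the primes of $S\setminus\{p\}$ the parameters have constant
  restriction to inertia.  The representations $\pi(\Sym^{2n-1}f_k)$
  therefore lie in finitely many Bernstein components at these primes,
  and have a common tame level.  Thus $X$ is a family, with $\Sigma$ the
  set of large integers $k$ in $X$.  If the denominator below is nonzero
  for one $k\in\Sigma$, there is a meromorphic function $\Phi_D$ on $X$
  with
  $$\Phi_D(k)^2=\Big(\frac{D}{D_0}\Big)^{n^2(k-1/2)}\,
  \frac{L(\half,\Sym^{2n-1}f_k\otimes\chi_D)}
  {L(\half,\Sym^{2n-1}f_k\otimes\chi_{D_0})}$$
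  and $\Phi_D(k)\in\Q(f_k)$ at every $k\in\Sigma$ where the denominator is
  nonzero.
\end{exem}

\end{document}
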